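\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defn}[thm]{Definition}
\newdefinition{exmp}[thm]{Example}
\newdefinition{rem}[thm]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathfrak B_{r,s}^n(q)}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of integral Schur--Weyl duality\\
for mixed tensor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
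  Dipper, Doty and Stoll proved that the quantized walled Brauer
  algebra $\B$ maps onto the algebra of endomorphisms of mixed tensor
  space commuting with quantum $\mathfrak{gl}_n$, for every
  commutative ring $R$ and every unit $q\in R$. We give a short proof
  which works directly over $R$ and does not assume Schur--Weyl
  duality for ordinary tensor space, even in the semisimple case. A
  leading term argument shows that an endomorphism is determined by
  certain matrix entries, and on these entries permutation braids are
  unitriangular. We also obtain a basis of the endomorphism algebra
  consisting of tangles, and the freeness of the kernel of the action.
\end{abstract}

\end{frontmatter}

\section*{Introduction}

Schur--Weyl duality says that the general linear group and the
symmetric group generate each other's centralizers on tensor space
$V^{\otimes m}$. The assertion that permutations span the centralizer
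of the general linear group is a form of the first fundamental theorem
of invariant theory. It was proved in arbitrary characteristic by De
Concini and Procesi \cite{DP}. The quantum version, with the Hecke
algebra in place of the symmetric group, is due to Jimbo \cite{jimbo}
for generic $q$ and to Du, Parshall and Scott \cite{DPS} in general.

We are concerned with \emph{mixed tensor space}
$V^{\otimes r}\otimes{V^*}^{\otimes s}$. Here $V=R^n$ for a
commutative ring $R$ with a unit $q$. The divided power form $\U$ of
the quantized enveloping algebra of $\mathfrak{gl}_n$ acts on this
space, and so does the quantized walled Brauer algebra $\B$ of
\cite{KM,leduc}, by a representation $\sigma_{r,s}$. The main theorem
of Dipper, Doty and Stoll \cite[Theorem~6.1]{DDS} states that
\[
  \End_\U(V^{\otimes r}\otimes{V^*}^{\otimes s})=\sigma_{r,s}(\B)
\]
for all $R,q,n,r,s$. We reprove it in this generality, together with
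its corollary that the kernel of $\sigma_{r,s}$ is free of rank
independent of $R$. The other centralizer is determined in \cite{DDS2}
and is not considered here.

The proof in \cite{DDS} transfers the problem to $V^{\otimes r+s}$ and
then quotes \cite{DPS}, which rests on tilting modules for $q$-Schur
algebras. For the kernel it quotes H\"arterich's work on Murphy bases
\cite{haerterich}. The transfer can be done in a few lines by bending
strands, as in \cite[proof of Theorem~1.3]{brundan} and
\cite[\S6]{QS}, and we use that device. It leaves the whole difficulty
in the case $s=0$. Another approach to that case constructs light
ladder bases for webs between tensor products of exterior powers; see
\cite{elias,tubbenhauer}.

Our proof of the case $s=0$ has two steps. To each permutation $w$
with no decreasing subsequence of length $n+1$ is attached a position
in the matrix of an endomorphism of $V^{\otimes m}$, which we call a
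\emph{greedy pair}. First, the braids of these permutations have a
unitriangular matrix of entries at the greedy pairs
(Lemma~\ref{lem:triangular}). Second, a $\U$-endomorphism which
vanishes at all greedy pairs is zero (Proposition~\ref{prop:key}). So
any $\U$-endomorphism becomes zero after subtracting a suitable
combination of braids. The second step takes about a page and uses
only the coproduct of the divided powers. We need no representation
theory of Hecke or Schur algebras, no tableaux, no cellular or
canonical bases, and no comparison of ranks with the generic case.

The first step is known at $q=1$. Baik and Rains \cite[\S8]{BR}
labelled permutations by lengths of decreasing subsequences to prove
linear independence. Bowman, Doty and Martin \cite{BDM} use exactly
our pairs and prove unitriangularity. They conclude that these entries
determine an endomorphism, taking as input Schur--Weyl duality and the
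basis theorem of Raghavan, Samuel and Subrahmanyam \cite{RSS}. Our
contribution is a direct proof of this conclusion, for any $q$, from
which the duality and the basis then follow. It is in the spirit of
Garnir relations and of leading term arguments for webs \cite{KK}, but
we have not found it in the literature.

Sections~\ref{sec:tangles} and~\ref{sec:hopf} set up the two actions.
Turaev's presentation of the tangle category is quoted there, only to
show that $\sigma_{r,s}$ exists. The proof of the theorem runs from
Lemma~\ref{lem:degree} to Theorem~\ref{thm:main}. No result of
\cite{DDS} is used.

\section{Oriented tangles and their action}\label{sec:tangles}

We fix a commutative ring $R$ with $1\neq0$, a unit $q\in R$, and
integers $n\geq1$ and $r,s\geq0$. Put $m=r+s$ and
$[n]_q=\sum_{i=1}^nq^{2i-n-1}$.

Let $I,J$ be words in the symbols $\dn,\up$. An \emph{oriented tangle
of type} $(I,J)$ is a diagram of oriented strands and closed curves in
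a rectangle, whose strands meet the top edge in the directions $I$ and
the bottom edge in the directions $J$. Let $X$ be the crossing of two
downward strands in which the strand from the upper left passes over,
and let $X^{-1}$ be the opposite crossing. Every crossing is a rotated
copy of one of these.

\begin{defn}
  Let $\mathcal U_{I,J}$ be the $R$-module generated by the oriented
  tangles of type $(I,J)$, modulo planar isotopy, the second and third
  Reidemeister moves, and the following local relations:
  \begin{itemize}
  \item[(O1)] $X-X^{-1}=(q^{-1}-q)\,\dn\dn$;
  \item[(O2)] a disjoint circle may be replaced by the factor $[n]_q$;
  \item[(O3)] a curl with crossing $X^{\pm1}$ may be replaced by the
    factor $q^{\mp n}$.
  \end{itemize}
  The \emph{quantized walled Brauer algebra} $\B$ is $\mathcal
  U_{I,I}$ for $I=\dn^r\up^s$, with multiplication given by stacking.
\end{defn}

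Let $V$ be free over $R$ with basis $v_1,\dots,v_n$, and let
$v_1^*,\dots,v_n^*$ be the dual basis of $V^*$. Let $V_I$ be the
tensor product with a factor $V$ for each $\dn$ and a factor $V^*$ for
each $\up$ in $I$. Tangles act from top to bottom. To $X$ we assign
\begin{equation}\label{eq:T}
  T(v_i\otimes v_j)=
  \begin{cases}
    q^{-1}v_i\otimes v_i& i=j,\\
    v_j\otimes v_i& i<j,\\
    v_j\otimes v_i+(q^{-1}-q)v_i\otimes v_j& i>j.
  \end{cases}
\end{equation}
This is Jimbo's operator \cite{jimbo}; it satisfies the braid relation
and $T-T^{-1}=q^{-1}-q$. To the two arcs with ends on the top edge,
and the two with ends on the bottom edge, we assign
\begin{align*}
  \ev(v_i^*\otimes v_j)&=\delta_{ij},&
  \ev'(v_i\otimes v_j^*)&=q^{2i-n-1}\delta_{ij},\\
  \coev(1)&=\textstyle\sum_iv_i\otimes v_i^*,&
  \coev'(1)&=\textstyle\sum_iq^{n+1-2i}v_i^*\otimes v_i.
\end{align*}
The next statement is classical. We include the verification to fix
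conventions and to show that no denominators occur.

\begin{prop}[\cite{turaev}]\label{prop:action}
  These assignments extend uniquely to $R$-linear maps
  $\sigma:\mathcal U_{I,J}\to\Hom_R(V_I,V_J)$ which preserve
  identities and turn stacking into composition and juxtaposition into
  tensor product.
\end{prop}

\begin{proof}
  By Turaev's presentation (\cite{turaev}, see also
  \cite[Theorem~XII.2.2]{kassel}), the monoidal category of oriented
  tangles up to isotopy is generated by the four arcs and $X^{\pm1}$,
  subject to these relations:
  \begin{itemize}
  \item[(a)] zigzags can be straightened;
  \item[(b)] $X$ and $X^{-1}$ are inverse and satisfy the braid
    relation;
  \item[(c)] the two half turns of $X^{\pm1}$ agree;
  \item[(d)] closing the right strand of $X^{\pm1}$ gives the identity;
  \item[(e)] each quarter turn of $X$ is inverse to the opposite
    quarter turn of $X^{-1}$.
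  \end{itemize}
  We check them for the arcs and $q^{\pm n}T^{\pm1}$. Relation (a) is
  immediate and (b) was noted above. The two operators in (c) differ
  by conjugation with the tensor square of
  $\mathrm{diag}(q^{2i-n-1})$, which commutes with $T$. Closing the
  right strand of $T$ multiplies $v_i$ by
  \[
    q^{2i-n-2}+(q^{-1}-q)\sum_{l<i}q^{2l-n-1}=q^{-n},
  \]
  and for $T^{-1}$ we get $q^{-n}-(q^{-1}-q)[n]_q=q^n$. This gives (d).

  For (e), turn $T$ using $\ev,\coev$ and turn $T^{-1}$ using
  $\ev',\coev'$. The resulting maps interchange $v_i^*\otimes v_j$ and
  $v_j\otimes v_i^*$ for $i\neq j$. With respect to the remaining
  vectors $v_i^*\otimes v_i$ and $v_i\otimes v_i^*$ their matrices are
  \[
    q^{-1}+(q^{-1}-q)\sum_{l\geq1}Z^l=\frac{q^{-1}-qZ}{1-Z},\qquad
    q+(q-q^{-1})\sum_{l\geq1}q^{2l}Z^l=\frac{1-Z}{q^{-1}-qZ},
  \]
  where $Z$ is the nilpotent shift $i\mapsto i-1$. So they are
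  inverse. The substitution $q\mapsto q^{-1}$, $i\mapsto n+1-i$ fixes
  the arcs and exchanges $T^{\pm1}$, and gives the other case.

  We thus have an isotopy invariant. Multiply it by $q^{-n\omega}$,
  where $\omega$ is the number of crossings $X$ minus the number of
  crossings $X^{-1}$. The result is invariant under the second and
  third Reidemeister moves and satisfies (O1)--(O3).
\end{proof}

For $I=J=\dn^r\up^s$ we obtain the right action $\sigma_{r,s}$ of $\B$
on mixed tensor space. It has the same values on crossings and arcs as
the action in \cite[\S2]{DDS}, so it is the same representation.

\section{The Hopf algebra $\U$}\label{sec:hopf}

Let $e_a,f_a$ ($1\leq a<n$) and $q^h$ ($h\in\bigoplus_{i=1}^n\mathbb
Zh_i$) be the usual generators of $U_q(\mathfrak{gl}_n)$ over $\mathbb
Q(q)$, and put $K_a=q^{h_a-h_{a+1}}$. The elements $q^h$ are
group-like, and
\begin{align*}
  \Delta(e_a)&=e_a\otimes K_a^{-1}+1\otimes e_a,& S(e_a)&=-e_aK_a,\\
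  \Delta(f_a)&=f_a\otimes1+K_a\otimes f_a,& S(f_a)&=-K_a^{-1}f_a.
\end{align*}
The $q^h$ and the divided powers $e_a^{(N)},f_a^{(N)}$ generate a Hopf
algebra over $\mathbb Z[q,q^{-1}]$, and $\U$ is its specialization to
$R$. It acts on $V$, on $V^*$ through $S$, and on $V_I$ through
$\Delta$. We have $q^{h_i}v_j=q^{\delta_{ij}}v_j$ and
\[
  e_av_{a+1}=v_a,\quad f_av_a=v_{a+1},\quad
  e_av_a^*=-q^{-1}v_{a+1}^*,\quad f_av_{a+1}^*=-qv_a^*.
\]
The other basis vectors are killed by $e_a$ and $f_a$, and the divided
powers with $N\geq2$ kill $V$ and $V^*$.

These formulas show that $T$ and the four arcs commute with
$e_a,f_a,q^h$. Hence they commute with the divided powers over
$\mathbb Z[q,q^{-1}]$, and so over $R$. Therefore
\begin{equation}\label{eq:inclusion}
  \sigma(\mathcal U_{I,J})\subseteq\Hom_\U(V_I,V_J).
\end{equation}

Fix $a$. We grade $V_I$ by the \emph{$a$-degree}: the vectors
$v_a,v_{a+1}^*$ have degree $1$, the vectors $v_{a+1},v_a^*$ have
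degree $-1$, and the other basis vectors have degree $0$. Then $K_a$
acts as $q^{\deg}$, and $e_a^{(N)}$ raises degrees by $2N$. By the
$q$-binomial theorem,
\begin{equation}\label{eq:coproduct}
  e_a^{(N)}(y\otimes z)=\sum_{l=0}^Nq^{\bullet}\,
  e_a^{(l)}y\otimes e_a^{(N-l)}z
\end{equation}
for homogeneous $y,z$. Here $\bullet$ stands for integers whose values
play no role. The same holds for $f_a^{(N)}$, which lowers degrees.

The following is a form of the familiar fact that highest weights are
dominant.

\begin{lem}\label{lem:degree}
  Let $d\geq0$ and let $x\in V_I$ have $a$-degree $-d$. If
  $e_a^{(N)}x=0$ for all $N\geq d$, then $x=0$. The same holds for
  $f_a$ and $a$-degree $d$.
\end{lem}

\begin{proof}
  We use induction on the length of $I$. If $d=0$, take $N=0$. If
  $d>0$ and $I$ is empty, there is no nonzero vector of degree $-d$.
  Otherwise expand $x$ along the first tensor factor:
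  \[
    x=b_+\otimes x_++b_-\otimes x_-+\sum_{\deg b=0}b\otimes x_b,
  \]
  where $b_\pm$ is the basis vector of degree $\pm1$. By
  \eqref{eq:coproduct}, for each $N\geq d$ there is a unit $u_N$ with
  \[
    e_a^{(N)}x_b=0,\qquad e_a^{(N)}x_-=0,\qquad
    e_a^{(N)}x_+=u_Ne_a^{(N-1)}x_-.
  \]
  Thus $x_b=0$ by induction. The vector $x_+$ has degree $-(d+1)$ and
  is killed by $e_a^{(N)}$ for $N\geq d+1$, so $x_+=0$. Now $x_-$ has
  degree $-(d-1)$ and is killed by $e_a^{(N)}$ for $N\geq d-1$, so
  $x_-=0$. For $f_a$, reverse the signs of all degrees.
\end{proof}

\section{Greedy pairs}\label{sec:greedy}

For a word $\bi=i_1\dots i_k$ in the letters $1,\dots,n$ put
\[
  v_\bi=v_{i_1}\otimes\dots\otimes v_{i_k},\qquad
  v_\bi^*=v_{i_k}^*\otimes\dots\otimes v_{i_1}^*.
\]
The entries of $\phi\in\End_R(V^{\otimes m})$ are defined by
$\phi(v_\bi)=\sum_\bj\phi_{\bi,\bj}v_\bj$.

By a \emph{pair} $(\bi,\bj)$ we mean two words of length $m$ which are
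rearrangements of each other. Write $\bi$ above $\bj$ and, for all $a$
and $b$, join the $b$-th letter $a$ of $\bi$ to the $b$-th letter $a$
of $\bj$ by a strand of \emph{colour} $a$. The strand starting at
position $p$ ends at a position $w(p)$, and we call $w\in\mathfrak
S_m$ the \emph{permutation of the pair}. It is characterized by two
properties: $j_{w(p)}=i_p$ for all $p$, and strands of equal colour do
not cross.

\begin{defn}
  Write $p'\prec p$ if $p'<p$ and $w(p')>w(p)$. The pair is
  \emph{greedy} if for every $p$ with $i_p>1$ there is $p'\prec p$
  with $i_{p'}=i_p-1$.
\end{defn}

Let $W_n\subseteq\mathfrak S_m$ be the set of permutations with no
decreasing subsequence of length $n+1$.

\begin{lem}[cf.\ \cite{BR,BDM}]\label{lem:bijection}
  Sending a pair to its permutation is a bijection from the greedy
  pairs to $W_n$.
\end{lem}

\begin{proof}
  The relation $\prec$ is transitive, and its chains are the
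  decreasing subsequences of $w$. Let $\mathrm{ht}(p)$ be the size of
  a longest chain ending at $p$. In a greedy pair, each $p$ is the end
  of a chain with colours $1,2,\dots,i_p$. If $p'\prec p$ and
  $i_{p'}\geq i_p$, such a chain ending at $p'$ contains some
  $p''\prec p$ of colour $i_p$, which is impossible. So colours
  increase strictly along chains, and $i_p=\mathrm{ht}(p)$. Hence
  $w\in W_n$, and $w$ determines the pair. Conversely, for $w\in W_n$
  the formula $i_p=j_{w(p)}=\mathrm{ht}(p)$ defines a greedy pair with
  permutation $w$.
\end{proof}

\begin{exmp}
  For $n=2$ and $m=3$, the permutations $123$, $213$, $132$, $231$,
  $312$ correspond to the pairs $(111,111)$, $(121,211)$, $(112,121)$,
  $(112,211)$, $(122,221)$.
\end{exmp}

For $u\in\mathfrak S_m$ let $\ell(u)$ be its number of inversions.
Choose a downward braid $X_u$ joining each $p$ to $u(p)$ and having
$\ell(u)$ crossings, all equal to $X$. Put $T_u=\sigma(X_u)$.

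\begin{lem}\label{lem:triangular}
  Let $(\bi,\bj)$ be a pair with permutation $w$. Then
  $(T_w)_{\bi,\bj}=1$, and $(T_u)_{\bi,\bj}=0$ if $u\neq w$ and
  $\ell(u)\leq\ell(w)$.
\end{lem}

\begin{proof}
  By \eqref{eq:T}, the entry $(T_u)_{\bi,\bj}$ is a sum over ways of
  passing from $\bi$ to $\bj$ in $\ell(u)$ steps, one for each
  crossing. A step either leaves the word unchanged or, with
  coefficient $1$, swaps two different adjacent letters. Such swaps
  preserve the order of equal letters, so their product is $w$ and
  there are at least $\ell(w)$ of them. If $\ell(u)\leq\ell(w)$, every
  step must be a swap, and $u=w$. For $u=w$ this one term does occur,
  since strands which cross have different colours.
\end{proof}

\section{The entries of a $\U$-endomorphism}\label{sec:entries}

\begin{prop}\label{prop:key}
  If $\phi\in\End_\U(V^{\otimes m})$ is nonzero, then
  $\phi_{\bi,\bj}\neq0$ for some greedy pair $(\bi,\bj)$.
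\end{prop}

\begin{proof}
  The vector $\sum_\bi v_\bi\otimes v_\bi^*$ is obtained by nesting
  $m$ copies of $\coev$, so it is $\U$-invariant. Hence so is its
  image under $\phi\otimes1$,
  \[
    x_\phi=\sum_{\bi,\bj}\phi_{\bi,\bj}\,v_\bj\otimes v_\bi^*.
  \]
  For each $a$, its homogeneous components are killed by all
  $e_a^{(N)}$ and $f_a^{(N)}$ with $N\geq1$. By
  Lemma~\ref{lem:degree}, $x_\phi$ has $a$-degree $0$. So if
  $\phi_{\bi,\bj}\neq0$, the number of letters $a$ in $\bj$ minus the
  number in $\bi$ is independent of $a$. These differences sum to
  zero, so $(\bi,\bj)$ is a pair.

  \emph{The order.} Record the strands of a pair as triples
  $(i_p,\,p,\,-w(p))$ and list these in increasing lexicographic
  order. Order the pairs by comparing their lists lexicographically.
  Let $(\bi,\bj)$ be the least pair with $\phi_{\bi,\bj}\neq0$, and
  let $w$ be its permutation. We show that this pair is greedy.

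  \emph{The cut.} Suppose not. Then there is a position $k$, of colour
  $a+1\geq2$ say, such that no $p\prec k$ has colour $a$. Let
  $p_1<\dots<p_c$ be the positions of colour $a$ to the left of $k$.
  Put $t=w(p_c)$, or $t=0$ if $c=0$. Then $t<w(k)$. Consider the
  prefixes
  \[
    \bi'=i_1\dots i_k,\qquad \bj'=j_1\dots j_t.
  \]
  Each contains exactly $c$ letters $a$. The word $\bi'$ has as many
  letters $a+1$ as $j_1\dots j_{w(k)}$, which ends in $a+1$, so it has
  more of them than $\bj'$. Thus $v_{\bj'}\otimes v_{\bi'}^*$ has
  $a$-degree $d>0$.

  Let $x$ be the sum of those terms of $x_\phi$ whose pairs agree with
  $(\bi,\bj)$ when the letters $a$ and $a+1$ are identified. The
  operators $e_a^{(N)}$ only change these two letters into each other,
  so $e_a^{(N)}x=0$ for $N\geq1$. Write
  \[
    x=\sum_{\bg,\bh}v_\bh\otimes y_{\bg,\bh}\otimes v_\bg^*,
  \]
  where $\bg$ has length $k$ and $\bh$ has length $t$. The vector
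  $y=y_{\bi',\bj'}$ is nonzero and has $a$-degree $-d$.

  Apply $e_a^{(N)}$ to $x$ and collect the terms with outer factors
  $v_{\bj'}$ and $v_{\bi'}^*$. By \eqref{eq:coproduct}, the summand
  $(\bg,\bh)=(\bi',\bj')$ contributes a unit times $e_a^{(N)}y$.
  Another summand can contribute only if
  \begin{itemize}
  \item[$(*)$] $\bg$ arises from $\bi'$ by changing some letters $a+1$
    to $a$, and $\bh$ arises from $\bj'$ by changing some letters $a$
    to $a+1$, with at least one change in all.
  \end{itemize}

  \emph{The other summands vanish.} Suppose that a pair
  $(\tilde\bi,\tilde\bj)$ occurs in $x$ and has prefixes $\bg,\bh$ as
  in $(*)$. We compare its list with that of $(\bi,\bj)$. The triples
  of colour less than $a$ are the same. For $b\leq c$, condition $(*)$
  shows that the $b$-th letter $a$ of $\tilde\bi$ is at a position
  $\leq p_b$, and that the $b$-th letter $a$ of $\tilde\bj$ is at a
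  position $\geq w(p_b)$. So each of the next $c$ triples is at most
  the corresponding triple of $(\bi,\bj)$.

  If these $c$ triples are all unchanged, then $\bh=\bj'$. Hence
  $\bg\neq\bi'$, and $\bg$ has more than $c$ letters $a$. The
  following triple of $(\tilde\bi,\tilde\bj)$ then has colour $a$ and
  starts at a position $\leq k$, while that of $(\bi,\bj)$ has colour
  $a+1$ or starts to the right of $k$. In every case
  $(\tilde\bi,\tilde\bj)$ is less than $(\bi,\bj)$, so its coefficient
  is zero. Thus $y_{\bg,\bh}=0$ whenever $(*)$ holds.

  It follows that $e_a^{(N)}y=0$ for all $N\geq1$. Since $y$ has
  negative $a$-degree, Lemma~\ref{lem:degree} gives $y=0$, a
  contradiction.
\end{proof}

\section{Schur--Weyl duality}\label{sec:duality}

\begin{prop}\label{prop:ordinary}
  The operators $T_w$ with $w\in W_n$ form an $R$-basis of
  $\End_\U(V^{\otimes m})$.
\end{prop}

\begin{proof}
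  Index the greedy pairs by $W_n$, and let $\pi:\End_\U(V^{\otimes
  m})\to R^{W_n}$ record the entries at these pairs. By
  Lemma~\ref{lem:triangular}, the vectors $\pi(T_w)$, $w\in W_n$, form
  a unitriangular matrix when $W_n$ is ordered by length. So they are
  a basis of $R^{W_n}$. By Proposition~\ref{prop:key}, $\pi$ is
  injective.
\end{proof}

It remains to bend strands.

\begin{lem}[cf.\ \cite{brundan,QS}]\label{lem:bend}
  Let $I$ and $J$ each have $r$ letters $\dn$ and $s$ letters $\up$.
  There are $R$-linear isomorphisms
  \[
    \mathcal U_{I,J}\cong\mathcal U_{\dn^m,\dn^m},\qquad
    \Hom_\U(V_I,V_J)\cong\End_\U(V^{\otimes m})
  \]
  which commute with $\sigma$. The first and its inverse take tangles
  to tangles.
\end{lem}

\begin{proof}
  Braids are invertible, by the second Reidemeister move. Composing
  with braids at the top and bottom, we may assume that
  $I=\up^s\dn^r$ and $J=\dn^r\up^s$. Now bend the $s$ upper left ends
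  down around the left side, and the $s$ lower right ends up around
  the right side. On homomorphisms this operation is
  \[
    F\mapsto(1\otimes\ev_s)(1\otimes F\otimes1)(\coev_s\otimes1),
  \]
  where $\ev_s$ and $\coev_s$ consist of $s$ nested arcs. Bending back
  is $G\mapsto(\ev_s\otimes1)(1\otimes G\otimes1)(1\otimes\coev_s)$.
  Since zigzags can be straightened, the two operations are inverse,
  both on tangles and on homomorphisms. They commute with $\sigma$ by
  Proposition~\ref{prop:action} and preserve $\U$-linearity by
  \eqref{eq:inclusion}.
\end{proof}

\begin{thm}[{\cite[Theorem~6.1]{DDS}}]\label{thm:main}
  For every commutative ring $R$, every unit $q\in R$ and all
  $n,r,s$,
  \[
    \End_\U(V^{\otimes r}\otimes{V^*}^{\otimes s})=\sigma_{r,s}(\B).
  \]
  More generally, $\Hom_\U(V_I,V_J)=\sigma(\mathcal U_{I,J})$ for
  $I,J$ as in Lemma~\ref{lem:bend}. This module is $R$-free, with a
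  basis given by the tangles corresponding to the braids $X_w$, $w\in
  W_n$.
\end{thm}

\begin{proof}
  Transport Proposition~\ref{prop:ordinary} along the isomorphisms of
  Lemma~\ref{lem:bend}.
\end{proof}

So far we have not needed a basis of the tangle algebra. For the
kernel we use the well-known one \cite[\S5]{turaev}, and we recall the
argument so as to cover all specializations.

\begin{cor}[{\cite[Corollary~6.2]{DDS}}]
  The kernel of $\sigma_{r,s}$ is isomorphic as an $R$-module to the
  kernel of $\sigma_{m,0}$. It is free of rank $m!-|W_n|$, the number
  of permutations in $\mathfrak S_m$ having a decreasing subsequence
  of length $n+1$. In particular, $\sigma_{r,s}$ is faithful if and
  only if $n\geq r+s$.
\end{cor}

\begin{proof}
  By Lemma~\ref{lem:bend} we may take $s=0$. We first show that the
  $X_w$, $w\in\mathfrak S_m$, form a basis of $\mathcal
  U_{\dn^m,\dn^m}$. This module is obtained by base change from its
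  analogue over
  \[
    \Lambda=\mathbb Z[z,\lambda^{\pm1},\delta]\subset
    \mathbb Z[z^{\pm1},\lambda^{\pm1}],\qquad
    \delta=(\lambda^{-1}-\lambda)/z,
  \]
  in which $z,\lambda,\delta$ replace $q^{-1}-q,\,q^n,\,[n]_q$ in
  (O1)--(O3). So we work over $\Lambda$.

  By (O1), crossings may be switched modulo tangles with fewer
  crossings. We may therefore make the components unknotted and put
  them in successive layers, each strand above those starting to its
  right. By (O2) and (O3), such a tangle is a multiple of some $X_w$.
  Thus the $X_w$ span.

  Suppose that $\sum c_wX_w=0$. Specialize to $\mathbb Z[q,q^{-1}]$
  with any $n\geq m$. Then $W_n=\mathfrak S_m$, so
  Proposition~\ref{prop:ordinary} gives $c_w(q^{-1}-q,q^n)=0$. As this
  holds for infinitely many $n$, the Laurent polynomial
  $c_w(z,\lambda)$ is zero.

  Return to the given $R$ and $n$. For $u\notin W_n$ write
  $T_u=\sum_{w\in W_n}c_{u,w}T_w$. By
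  Proposition~\ref{prop:ordinary}, the elements $X_u-\sum_{w\in
  W_n}c_{u,w}X_w$ form a basis of the kernel.
\end{proof}

\begin{rem}
  Proposition~\ref{prop:key} uses only that $\phi$ commutes with the
  divided powers. This matters because the elements $q^h$ need not
  separate weights over $R$; at $q=1$ they act trivially. It also
  shows that Theorem~\ref{thm:main} holds with $\U$ replaced by the
  subalgebra generated by the $e_a^{(N)}$ and $f_a^{(N)}$.
\end{rem}

\end{document}
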